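# Causal localization of relativistic quantum systems: existence, and the uniqueness of Dirac and Weyl fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which positive-energy representations of the Poincaré group can be localized in accordance with Einstein causality. A covariant representation of the causal logic exists exactly for the massive systems, including every definite mass and spin. Among massless particles, only those of helicity ±1/2 have a causal position observable on spacelike hyperplanes. In particular, the photon and the massless scalar boson have none. If an elementary particle can be causally localized in arbitrarily small regions with probability close to one, then it is a Dirac or Weyl fermion and its position density is $\Psi^\dagger\Psi$. We also complete Castrigiano's classification of projection-valued causal systems of finite spinor dimension.

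## 1. Introduction

### 1.1 Setting

The group $G=SL(2,\mathbb C)$ acts on Minkowski space through $x^0+\mathbf x\cdot\boldsymbol\sigma\mapsto A(x^0+\mathbf x\cdot\boldsymbol\sigma)A^*$. We write $Ax$ for this action. A *system* is a strongly continuous unitary representation $U$ of $\mathbb R^4\rtimes G$ on a separable Hilbert space $\mathcal H$, with $U(a)=e^{ia\cdot P}$. It has *positive energy* if $P^0\ge0$.

We identify $\mathbb R^3$ with the hyperplane $x^0=0$ and write $B_r$ for its closed ball of radius $r$ about $0$. POVM means normalized positive operator valued measure. A family of operators $T(\Delta)$ is *covariant* if $T(g\Delta)=U(g)T(\Delta)U(g)^{-1}$. We use three notions from [1, 2, 4].

* A **causal localization** is a covariant family that is a POVM on every spacelike hyperplane and satisfies
$$T(\Delta)\le T(\Delta_\Sigma).\tag{CC}$$
Here $\Delta$ is a compact subset of a spacelike hyperplane, $\Sigma$ is any spacelike hyperplane, and $\Delta_\Sigma$ is the set of points of $\Sigma$ causally related to some point of $\Delta$. By inner regularity, the restriction to compact sets loses nothing. The localization is **separated** if $\|T(B_r)\|=1$ for all $r>0$.

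* An **achronal localization** is a covariant family that is a POVM on every maximal achronal set, that is, on the graph $x^0=\tau(\mathbf x)$ of every 1-Lipschitz function $\tau:\mathbb R^3\to\mathbb R$. By [1], achronal localizations satisfy (CC) and correspond bijectively to covariant representations of the causal logic.

* A **causal current** assigns to each $\psi$ in a dense invariant subspace a divergence-free $C^1$ vector field $J_\psi$, each $J^\mu_\psi(x)$ being a Hermitian quadratic form in $\psi$. We require $J_\psi^0\ge|\mathbf J_\psi|$, $\int J_\psi^0(0,\mathbf x)\,d^3x=\|\psi\|^2$, and $J_{U(a,A)\psi}(a+Ax)=AJ_\psi(x)$.

Put $S_+(A)=A$ and $S_-(A)=A^{*-1}$. The two *Weyl systems* act on $L^2(\mathbb R^3,\mathbb C^2)$, with $P^0=\pm\boldsymbol\sigma\cdot\mathbf P$ and $S=S_\pm$. The *Dirac system* of mass $m>0$ acts on $L^2(\mathbb R^3,\mathbb C^4)$, with $P^0=\boldsymbol\alpha\cdot\mathbf P+m\beta$ and $S=S_+\oplus S_-$. In each case $A\in G$ maps a solution $\Psi(x)$ to $S(A)\Psi(A^{-1}x)$.

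The density $|\Psi|^2$ defines a projection-valued causal localization of these systems [2]. Its compressions to positive energy are the *Weyl localization* of the massless particles of helicity $\pm\frac12$ and the *Dirac localization* of $[m,\frac12]$. Here $[m,j]$ denotes the particle of mass $m>0$ and spin $j$.

### 1.2 What was known

Wightman [8] determined which systems have a projection-valued position observable, without imposing causality. For positive energy such observables violate causality [9], so one turns to POVMs. The best previous results are these.

* Achronal localizations were constructed by Castrigiano [1] for mass spectra of positive Lebesgue measure. Castrigiano, De Rosa and Moretti then constructed them for $[m,0]$ in [4] and for the Dirac system and $[m,\frac12]$ in [5]. These two papers integrate conserved currents, building on [6, 10].

* Among elementary particles, causal localizations were known for $[m,0]$, $[m,\frac12]$ and helicity $\pm\frac12$ [2, 3]. The Weinberg–Witten theorem [11] excludes conserved covariant currents with suitably continuous matrix elements for helicities of modulus greater than $\frac12$. It does not cover helicity $0$, nor localizations that are not given by a current. In [1] it is conjectured that the massless scalar boson has no causal current.

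* The Dirac and Weyl localizations are separated [2]. Separatedness for the massive scalar boson is left open in [3] and recorded as unknown in [5].

* A projection-valued localization identifies $\mathcal H$ with a space $L^2(\mathbb R^3,\mathcal K)$, and $\dim\mathcal K$ is called its *spinor dimension*. For finite spinor dimension and real mass, [2] shows that the Dirac and Weyl systems are the only irreducible causal ones, "up to certain not yet discarded unitarily related systems".

### 1.3 Results

Put
$$a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad n_z=\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad N=\{n_z:z\in\mathbb C\},\qquad M=\{\operatorname{diag}(e^{i\phi},e^{-i\phi})\}.$$
A positive-energy system splits as $U=U_{\rm vac}\oplus U_0\oplus U_>$, according as $P$ is zero, lightlike or timelike. The massless part $U_0$ is induced by a unitary representation $\pi$ of $MN$, the stabilizer of $(1,0,0,1)$.

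The characters $e^{i\nu\phi}$ of $M$, extended trivially to $N$, give the helicities $\nu/2$, up to a sign convention. The other irreducible representations of $MN$ give the infinite-spin particles. For these, the spectrum of $\pi|_N$ is a circle in $\hat N\cong\mathbb R^2$.

**Theorem A (existence).** *Let $U$ have positive energy.*

1. *$U$ has an achronal localization, equivalently a covariant representation of the causal logic, if and only if $U=U_>$.*
2. *The following are equivalent.*
   * *(a) $U$ has a causal localization.*
   * *(b) $U$ has a causal current.*
   * *(c) $U_{\rm vac}=0$, and $\pi$ is a direct sum of characters of helicity $\pm\frac12$ and of a representation whose restriction to $N$ has absolutely continuous spectrum. Any of the summands may be absent.*

*When (c) holds, the localization can be chosen to extend covariantly to all Cauchy surfaces.*

**Theorem B (sharp localization).** *Let $T$ be a causal localization of an irreducible positive-energy system $U$.*

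1. *If $U$ is massless, then $T$ is the Weyl localization.*
2. *If $U=[m,j]$ with $j\ne\frac12$, then $\|T(B_r)\|\to0$ as $r\to0$.*
3. *If $U=[m,\frac12]$ and $T$ is separated, then $T$ is the Dirac localization.*

**Theorem C (projection-valued systems).** *A system with a projection-valued causal localization of finite spinor dimension is, together with its localization, unitarily equivalent to a direct sum of Dirac and Weyl systems. No spectral condition is needed.*

For elementary particles the outcome is as follows.

| Particle | Achronal localization | Causal localization | Separated causal localization |
|---|---|---|---|
| $m>0$, spin $\frac12$ | yes | yes | exactly one (Dirac) |
| $m>0$, any other spin | yes | yes | none |
| $m=0$, helicity $\pm\frac12$ | none | exactly one (Weyl) | exactly one (Weyl) |
| $m=0$, other helicity or infinite spin | none | none | none |

The main idea is to apply (CC) to a thin box along the intersection of two hyperplanes. This shows that the position density is the squared norm of a wave function transforming under a representation $S$ of $G$ with $\|S(A)\|\le\|A\|$ (Section 3). We then show that only the two-component spinors attain this rate of growth (Section 4). No current, and no regularity of the localization, is assumed.

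Standard facts on induced representations and direct integrals are taken from [12].

## 2. Existence

The flux construction below is that of [4, 6]. We give a short proof of the version we need.

**Lemma 1.** *A causal current defines a causal localization that extends covariantly to a POVM on every Cauchy surface. It extends to an achronal localization if, for every $\psi$ in the domain and every $c\ge0$,*
$$\int_{|\mathbf x|\ge|t|-c}J_\psi^0(t,\mathbf x)\,d^3x\to0\qquad(|t|\to\infty).\tag{2.1}$$

*Proof.* Fix $\psi$ and write $J=J_\psi$. On the graph of a 1-Lipschitz function $\tau$ consider the positive measure
$$\mu^\tau=(J^0-\mathbf J\cdot\nabla\tau)(\tau(\mathbf x),\mathbf x)\,d^3x .$$
Two Lipschitz functions have the same gradient almost everywhere on the set where they agree. Hence $\mu^\tau(\Delta)$ does not depend on the graph containing $\Delta$. As a distribution on $\mathbb R^4$, $\mu^\tau$ is the divergence of $1_{\{x^0>\tau\}}J$. Since $\{x^0>\tau\}$ is the chronological future of the graph, the construction is covariant.

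Suppose first that $\tau$ is bounded. By covariance, $\int J^0(t,\mathbf x)\,d^3x=\|\psi\|^2$ for all $t$. So $\mathbf W(\mathbf x)=\int_0^{\tau(\mathbf x)}\mathbf J(t,\mathbf x)\,dt$ is integrable. It is also locally Lipschitz, and almost everywhere
$$\operatorname{div}\mathbf W=J^0(0,\mathbf x)-(J^0-\mathbf J\cdot\nabla\tau)(\tau(\mathbf x),\mathbf x).$$
Testing against cutoffs $\chi(\mathbf x/R)\uparrow1$ shows that $\mu^\tau$ has total mass $\|\psi\|^2$. The choice $\tau=\pm\min(R,(|\mathbf x|-c)_+)$ then gives
$$\int_{|\mathbf x|\ge R+c}J^0(\pm R,\mathbf x)\,d^3x\le\int_{|\mathbf x|\ge c}J^0(0,\mathbf x)\,d^3x.\tag{2.2}$$

For general $\tau$, truncation at $\pm R$ gives
$$\|\psi\|^2=\mu^\tau(\{|\tau|<R\})+\sum_\pm\int_{\pm\tau\ge R}J^0(\pm R,\mathbf x)\,d^3x .$$
We have $\{|\tau|\ge R\}\subset\{|\mathbf x|\ge R-|\tau(0)|\}$. So under (2.1) the last sum tends to $0$ as $R\to\infty$.

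A Cauchy surface meets the causal future and the causal past of each point in compact sets [13, Ch. 14]. For such a surface and any $c$, we therefore have $\{|\tau|\ge R\}\subset\{|\mathbf x|\ge R+c\}$ when $R$ is large. By (2.2) the last sum again tends to $0$.

In both cases $\mu^\tau$ has total mass $\|\psi\|^2$. By polarization and density, $\langle\psi,T(\Delta)\psi\rangle=\mu^\tau(\Delta)$ defines a POVM.

To check (CC) we may take $\Sigma=\mathbb R^3$. The disjoint union $\Delta\cup(\Sigma\setminus\Delta_\Sigma)$ is achronal and has bounded time coordinate. It therefore lies in the graph of a bounded 1-Lipschitz function. Hence $T(\Delta)+1-T(\Delta_\Sigma)\le1$. ∎

**Proof of sufficiency in Theorem A.** Let $\mathcal M$ be a separable Hilbert space with a unitary representation $\rho$ of $G$ and a self-adjoint operator $\mathsf m\ge0$ commuting with $\rho$. On $L^2(\mathbb R^3,\mathbb C^4\otimes\mathcal M)$ take
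$$P^0=\boldsymbol\alpha\cdot\mathbf P+\beta\otimes\mathsf m,\qquad S=(S_+\oplus S_-)\otimes\rho .$$
This defines a system: it is a direct integral of Dirac representations of masses $\ge0$, multiplied by the commuting unitaries $\rho(A)$. Call it a *twisted Dirac system*. The class of these systems is closed under countable direct sums.

For $\psi$ of bounded energy-momentum spectrum the solution $\Psi$ is smooth. Put $J_\psi=(\|\Psi\|^2,\langle\Psi,\boldsymbol\alpha\Psi\rangle)$. The unitary factor $\rho(A)$ drops out of this expression, so $J$ is a causal current just as for the Dirac equation. It restricts to a causal current of every subrepresentation.

If $\ker\mathsf m=0$, then (2.1) holds. Indeed, for a single mass $m>0$ and $\hat\psi\in C_c^\infty$, the group velocities are bounded by a number less than $1$. Integration by parts shows that $\Psi$ decays faster than any power in the region $|\mathbf x|\ge|t|-c$. Density gives (2.1) for all $\psi$ of that mass, and dominated convergence over the spectrum of $\mathsf m$ gives the general case.

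By Lemma 1, it remains to embed every system satisfying (c) in a twisted Dirac system, with $\ker\mathsf m=0$ if $U=U_>$. Write $\lambda$ for regular representations. If a system is induced by a representation $\pi'$ of a little group $L$, then its tensor product with $\lambda_G$ is induced by
$$\pi'\otimes\lambda_G|_L\cong\infty\cdot\lambda_L.\tag{2.3}$$
The equivalence is Fell's absorption principle.

*Massive part.* $U_>$ is a countable direct sum of systems $\int^\oplus[m,j]\,d\mu(m)$, with $j$ fixed and $\mu$ a finite measure on $(0,\infty)$. Take $\mathcal M=L^2(\mu)\otimes L^2(G)$, let $\mathsf m$ be multiplication by $m$, and let $\rho=1\otimes\lambda_G$. The positive-energy part of this twisted Dirac system is $\int^\oplus[m,\frac12]\otimes\lambda_G\,d\mu(m)$. By (2.3) with $L=SU(2)$, it contains $\int^\oplus[m,j]\,d\mu(m)$ for every $j$.

*Massless part.* Take $\mathsf m=0$. Trivial $\rho$ gives both helicities $\pm\frac12$. If $\pi|_N$ has absolutely continuous spectrum, then $\pi|_N\subset\infty\cdot\lambda_N$. Since $MN/N$ is compact,
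$$\pi\subset\operatorname{Ind}_N^{MN}(\pi|_N)\subset\infty\cdot\lambda_{MN}.$$
By (2.3), the choice $\rho=\lambda_G$ gives the required embedding.

This proves the "if" part of A(1), and the implications (c)⇒(b)⇒(a) in A(2). ∎

## 3. Causality produces a covariant wave function

Let $T$ be a causal localization of any system $U$. We use the covariant dilation theorem [7] in the following form. For a translation-covariant POVM on $\mathbb R^3$ there are a separable Hilbert space $\mathcal K$ and an isometry $V:\mathcal H\to L^2(\mathbb R^3,\mathcal K)$, intertwining the spatial translations, such that
$$T(\Delta)=V^*1_\Delta V\qquad(\Delta\subset\mathbb R^3).$$

Let $D$ be the dense invariant subspace of vectors of bounded energy-momentum spectrum. For $\psi\in D$, the function $V\psi$ has compactly supported Fourier transform and is therefore continuous. Put
$$E\psi=(V\psi)(0).$$
The map $E$ is bounded on the spectral subspace of each bounded subset of $\mathbb R^4$. Also $(V\psi)(\mathbf x)=EU(-\mathbf x)\psi$. After shrinking $\mathcal K$, we may thus assume that $ED$ is dense in $\mathcal K$.

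Call a strongly continuous representation $S$ of $G$ on a Hilbert space **dominated** if $\|S(A)\|\le\|A\|$ for all $A$. Here $\|A\|$ is the operator norm on $\mathbb C^2$.

**Proposition 2.** *There is a dominated representation $S$ on $\mathcal K$ such that $S(A)E=EU(A)$ on $D$.*

*Proof.* It suffices to show that
$$\|EU(A)\psi\|\le\|A\|\,\|E\psi\|\qquad(\psi\in D).\tag{3.1}$$
Then $S(A)$ is well defined on $ED$ and extends to $\mathcal K$. Strong continuity follows from that of $U$ and the boundedness property of $E$.

For $\Delta\subset\mathbb R^3$, covariance gives
$$\langle\psi,T(A\Delta)\psi\rangle=\int_\Delta\|(VU(A)^{-1}\psi)(\mathbf x)\|^2d^3x.\tag{3.2}$$
For $A\in SU(2)$, taking $\Delta=B_r$ and $r\to0$ gives equality in (3.1). Since $G=SU(2)\{a_t\}SU(2)$, it remains to treat $A=a_t$ with $t>0$. This is the boost of rapidity $2t$ along the third axis.

For $y,y'\in\mathbb R^2$, the points $(0,y,s)$ and $a_t(0,y',s')$ are causally related exactly when
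$$|y-y'|^2\le(e^{2t}s-s')(s'-e^{-2t}s).\tag{3.3}$$
So the region of influence in $a_t\mathbb R^3$ of the box $[-\epsilon,\epsilon]^2\times[0,\epsilon^2]$ lies in
$$a_t\big([-\epsilon',\epsilon']^2\times[0,e^{2t}\epsilon^2]\big),\qquad\epsilon'=\epsilon+\epsilon^2\sinh2t .$$
Apply (CC) and (3.2), divide by $4\epsilon^4$, and let $\epsilon\to0$. The integrands are continuous, so
$$\|E\psi\|^2\le e^{2t}\|EU(a_t)^{-1}\psi\|^2 .$$
Replacing $\psi$ by $U(a_t)\psi$ gives (3.1), since $\|a_t\|=e^t$. ∎

Now let $U$ be carried by one orbit $\mathcal O=G\bar p$. After a change of the unit of length, $\bar p=(1,0,0,0)$ or $\bar p=(1,0,0,1)$. The stabilizer $L$ is $SU(2)$ or $MN$. Let $U$ be induced by a representation $\pi$ of $L$ on $\mathcal N$.

Choose a Borel section $Q_p\in G$ with $Q_p\bar p=p$. Then $\mathcal H=L^2(\mathcal O,\omega;\mathcal N)$, where $d\omega=d^3p/((2\pi)^3p^0)$, and
$$(U(a,A)\psi)(p)=e^{ia\cdot p}\,\pi(Q_p^{-1}AQ_{A^{-1}p})\,\psi(A^{-1}p).$$

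**Proposition 3.** *There is an isometry $v:\mathcal N\to\mathcal K$ such that $S(l)v=v\pi(l)$ for $l\in L$, and*
$$(V\psi)(\mathbf x)=\int e^{i\mathbf p\cdot\mathbf x}S(Q_p)v\psi(p)\,d\omega(p)\qquad(\psi\in D),\tag{3.4}$$
$$\|S(A)v\xi\|^2=(A\bar p)^0\|\xi\|^2\qquad(A\in G,\ \xi\in\mathcal N).\tag{3.5}$$
*Here $(A\bar p)^0=\frac12\operatorname{tr}A^*A$ in the massive case, and $(A\bar p)^0=|Ae_1|^2$ in the massless case.*

*Proof.* The isometry $V$ intertwines the spatial momenta, and $\mathbf p$ is a coordinate on $\mathcal O$. So $V$ is decomposable in momentum space:
$$(V\psi)(\mathbf x)=\int e^{i\mathbf p\cdot\mathbf x}u(p)\psi(p)\,d\omega(p),$$
with measurable $u(p):\mathcal N\to\mathcal K$ satisfying $u(p)^*u(p)=p^0$ almost everywhere. For each $A$, the identity $S(A)E=EU(A)$ gives
$$S(A)u(p)=u(Ap)\,\pi(Q_{Ap}^{-1}AQ_p)\quad\text{for almost all }p .$$

Put $F(g)=S(g)^{-1}u(g\bar p)\,\pi(Q_{g\bar p}^{-1}g)$ for $g\in G$. Then, for each $A$, $F(Ag)=F(g)$ for almost all $g$. By Fubini's theorem and separability, $F$ is almost everywhere equal to a constant $v$.

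The identity $F(gl)=S(l)^{-1}F(g)\pi(l)$ gives $S(l)v=v\pi(l)$. It follows that $u(p)=S(Q_p)v$ almost everywhere, which is (3.4). Finally, (3.5) holds for almost all $A$, and hence for all $A$ by continuity. ∎

## 4. Dominated representations

Let $S$ be a dominated representation on $\mathcal K$. Then $SU(2)$ acts unitarily, and
$$C_t=e^{-t}S(a_t)$$
is a one-parameter group whose members with $t\ge0$ are contractions. We use two elementary facts about a contraction $C$. If $\|Cw\|=\|w\|$, then $C^*Cw=w$. If $Cw=w$, then $C^*w=w$.

Write a positive definite $2\times2$ matrix as $X=c\,g^*g$ with $c>0$ and $g\in G$, and put
$$b_X(y,y')=c\,\langle S(g)y,S(g)y'\rangle .$$
This is well defined, because $g$ is unique up to a left factor in $SU(2)$. Also $b_{sX}=sb_X$ for $s>0$.

*The form $b_X$ is increasing in $X$.* Indeed, $c\,g^*g\le c'g'^*g'$ means $\|gg'^{-1}\|^2\le c'/c$. Domination then gives $c\|S(g)y\|^2\le c'\|S(g')y\|^2$.

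Monotonicity and homogeneity imply that $X\mapsto b_X$ is norm continuous. Moreover, for $X\le Y$ the Cauchy–Schwarz inequality gives
$$|(b_Y-b_X)(y,y')|^2\le(b_Y-b_X)(y,y)\,(b_Y-b_X)(y',y').\tag{4.1}$$

A *spinor subspace* is an invariant subspace on which $S$ is unitarily equivalent to $S_+$ or $S_-$. Note that $S_-$ is unitarily equivalent to $A\mapsto\bar A$.

**Lemma 4 (rigidity).** *Let $w$ be a unit vector that is fixed by $N$, transforms under $M$ by $e^{i\nu\phi}$, and satisfies $\|C_tw\|=1$ for all $t\in\mathbb R$. Then $\nu=\pm1$. The map $Ae_1\mapsto S(A)w$ extends to an isometry of $\mathbb C^2$ into $\mathcal K$, which is linear if $\nu=1$ and antilinear if $\nu=-1$. Its range is a spinor subspace.*

*Proof.* The group $G$ acts transitively on $\mathbb C^2\setminus\{0\}$, and $N$ is the stabilizer of $e_1$. So $w(Ae_1):=S(A)w$ is a well-defined continuous function. The Iwasawa decomposition $G=SU(2)\{a_t\}N$ gives $\|w(\kappa)\|=|\kappa|$. Put $w(0)=0$. Then
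$$S(A)w(\kappa)=w(A\kappa),\qquad w(e^{i\phi}\kappa)=e^{i\nu\phi}w(\kappa),\qquad b_X(w(\kappa),w(\kappa))=\kappa^*X\kappa .$$

*Homogeneity.* Let $\kappa,\kappa'$ be a basis of $\mathbb C^2$. Describe $X$ by the entries $\kappa^*X\kappa$, $\kappa'^*X\kappa'$ and $\kappa^*X\kappa'$ of its Gram matrix. Raising one diagonal entry increases $X$ and leaves the other diagonal entry unchanged. By (4.1), it therefore leaves $b_X(w(\kappa),w(\kappa'))$ unchanged.

Two matrices with the same off-diagonal entry can be raised in this way to a common matrix. Hence $b_X(w(\kappa),w(\kappa'))$ depends on $X$ only through $\kappa^*X\kappa'$.

For $s>0$ define $g\in G$ by $g\kappa=s\kappa$ and $g\kappa'=s^{-1}\kappa'$. Comparing $X=g^*g$ with $X=1$ gives
$$\langle w(s\kappa),w(s^{-1}\kappa')\rangle=\langle w(\kappa),w(\kappa')\rangle .$$
Let $\kappa'\to\kappa$. We obtain $\langle w(s\kappa),w(s^{-1}\kappa)\rangle=|\kappa|^2$, which is a case of equality in the Cauchy–Schwarz inequality. So $w(s\kappa)=s^2w(s^{-1}\kappa)$. Thus $w$ is positively homogeneous of degree one.

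*Additivity.* Now $w(e_1)$ is fixed by $C_t$, and hence by $C_t^*$, for $t\ge0$. For $x,y\ge0$ we get
$$\langle w(e_1),w(xe_1+ye_2)\rangle=\langle w(e_1),w(xe_1+e^{-2t}ye_2)\rangle\xrightarrow[t\to\infty]{}x .$$
Using the contractions $e^{-t}S(a_{-t})$ in the same way gives $\langle w(e_2),w(xe_1+ye_2)\rangle=y$. So $w(e_1)$ and $w(e_2)$ are orthonormal, and Bessel's inequality for $w(xe_1+ye_2)$ is an equality. Therefore
$$w(xe_1+ye_2)=xw(e_1)+yw(e_2).$$

Applying $S(A)$ shows that $w(\kappa+\kappa')=w(\kappa)+w(\kappa')$ whenever $\det(\kappa,\kappa')>0$. Multiplying both vectors by a common phase extends this to all bases. Continuity extends it to all pairs.

Thus $w$ is real linear. It follows that $e^{i\nu\phi}=\cos\phi+i^\nu\sin\phi$ for all $\phi$, so $\nu=\pm1$. The remaining assertions follow. ∎

The next lemma is an analogue of the Howe–Moore theorem [14]. Its proof combines Mautner's argument, as used there, with Foguel's argument on weak limits of contractions [15].

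**Lemma 5 (splitting).** *There is an orthogonal decomposition into invariant subspaces*
$$\mathcal K=\mathcal K_+\oplus\mathcal K_-\oplus\mathcal K_0 ,$$
*where $\mathcal K_\pm=\mathbb C^2\otimes\mathcal M_\pm$ carries $S_\pm\otimes1$, and $C_t\to0$ weakly on $\mathcal K_0$ as $t\to\infty$.*

*Proof.* A spinor subspace is spanned by a fixed vector of the contractions $e^{-t}S(a_t)$ and a fixed vector of the contractions $e^{-t}S(a_{-t})$, $t\ge0$. Both are therefore eigenvectors of every $S(a_t)^*$. Since $SU(2)$ acts unitarily, the subspace is invariant under all $S(A)^*$. So its orthogonal complement is invariant.

Choose a maximal orthogonal family of spinor subspaces, and let $\mathcal K_0$ be the complement of their sum. Then $\mathcal K_0$ is invariant and contains no spinor subspace.

Eigenvectors of $M$ span a dense subspace of $\mathcal K_0$. It suffices to show that, for such an eigenvector $y$, every weak limit $w=\lim C_{t_i}y$ with $t_i\to\infty$ is zero.

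The vector $w$ transforms under $M$ as $y$ does. It is fixed by $N$, because
$$S(n_z)C_ty-C_ty=C_t\big(S(n_{e^{-2t}z})y-y\big)\to0 .$$
For $s\ge0$, the monotonicity of $\|C_ty\|$ gives
$$\|(1-C_s^*C_s)^{1/2}C_ty\|^2=\|C_ty\|^2-\|C_{t+s}y\|^2\to0 .$$
Hence $\|C_sw\|=\|w\|$. The same argument applies to the weak limit $C_{-s}w=\lim C_{t_i-s}y$, and gives $\|w\|=\|C_{-s}w\|$.

If $w\ne0$, Lemma 4 produces a spinor subspace of $\mathcal K_0$. This is a contradiction. ∎

## 5. The massless case: end of the proof of Theorem A

Compression to an invariant subspace preserves both kinds of localization. So we may treat $U_{\rm vac}$ and $U_0$ separately.

For $U_{\rm vac}$, all cubes of a lattice tiling of $\mathbb R^3$ have the same localization operator. Infinitely many equal operators can sum to the identity only on the zero space. Hence $U_{\rm vac}=0$.

### 5.1 Causal localizations

Let $U=U_0$ have a causal localization, and take $S$ and $v$ from Section 3. By (3.5), $\|C_tv\xi\|=\|\xi\|$ for all real $t$.

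Let $\mathcal K_1$ be the closed span of all the vectors $C_tv\xi$. For $s\ge0$ these vectors are fixed by $C_s^*C_s$. So $(C_t)$ restricts to a unitary group on $\mathcal K_1$.

Since $a_t$ normalizes $MN$, the space $\mathcal K_1$ is also invariant under $MN$. From $S(n_z)=C_tS(n_{e^{-2t}z})C_{-t}$ we get
$$\|S(n_z)|_{\mathcal K_1}\|\le\|n_{e^{-2t}z}\|\xrightarrow[t\to\infty]{}1 .$$
So $N$ acts unitarily on $\mathcal K_1$.

Consider the spectral measure of this action on $\hat N\cong\mathbb R^2$. Conjugation by $S(M)$ and by $C_t$ shows that its null sets are invariant under rotations and dilations. These act transitively on $\mathbb R^2\setminus\{0\}$. By uniqueness of the invariant measure class, the spectral measure is absolutely continuous there.

The isometry $v$ embeds $\pi$ in $\mathcal K_1$. Hence $\pi$ is the sum of a part with absolutely continuous $N$-spectrum and a part on which $N$ acts trivially. The latter is a sum of characters $e^{i\nu\phi}$. If a unit vector $\xi$ spans such a character, Lemma 4 applies to $w=v\xi$ and gives $\nu=\pm1$. This proves (a)⇒(c), and so Theorem A(2).

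If $U$ is irreducible, then $\pi$ is one of these two characters. By Lemma 4, $\langle S(A)v\xi,S(A')v\xi\rangle$ equals $\langle Ae_1,A'e_1\rangle$ for $\nu=1$, and its complex conjugate for $\nu=-1$. By (3.4) and covariance, this determines $T$. So $T$ is the Weyl localization, which proves Theorem B(1). ∎

### 5.2 Achronal localizations

Suppose that $U=U_0\ne0$ has an achronal localization. Take a unit vector $\psi$ and put $f=V\psi$. Since $P^0=|\mathbf P|$, we have $Ve^{-itP^0}\psi=e^{-it|\mathbf P|}f$.

For any $c$, the cone $\Gamma=\{x^0=c+|\mathbf x|\}$ is maximal achronal. Replacing $\Gamma\cap\{x^0\le t\}$ by the flat ball $\{x^0=t,\ |\mathbf x|\le t-c\}$ gives another maximal achronal set. So these two pieces have the same localization operator. By countable additivity on $\Gamma$,
$$\int_{|\mathbf x|\le t-c}\|(e^{-it|\mathbf P|}f)(\mathbf x)\|^2d^3x\xrightarrow[t\to\infty]{}1\quad\text{for every }c.\tag{5.1}$$

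The space $C_c^\infty(\mathbb R^3,\mathcal K)$ is a core for the injective self-adjoint operator $|\mathbf P|$. So it contains $f_1,f_2$ with $\|f_1-f\|<\frac14$ and $\||\mathbf P|f_2-f\|<\frac14$. Then
$$F(t)=\cos(t|\mathbf P|)f_1-i\sin(t|\mathbf P|)\,|\mathbf P|f_2$$
satisfies $\|F(t)-e^{-it|\mathbf P|}f\|<\frac12$ for all $t$.

The function $F$ solves the wave equation with Cauchy data $(f_1,i\nabla^2f_2)$. These are supported in $|\mathbf x|<c$ for some $c$. By Huygens' principle, $F(t)$ vanishes for $|\mathbf x|\le t-c$. For this $c$ the integral in (5.1) is at most $\frac14$, a contradiction. This completes the proof of Theorem A. ∎

## 6. Sharp localization of massive particles

Let $U=[1,j]$, so that $\mathcal N=\mathbb C^{2j+1}$. Decompose $v=v_+\oplus v_-\oplus v_0$ according to Lemma 5. Each component intertwines the actions of $SU(2)$.

By (3.4) we get corresponding decompositions $V=V_+\oplus V_-\oplus V_0$ and, on $\mathbb R^3$,
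$$T=T_++T_-+T_0 .$$
We first show that $T_0$ cannot concentrate in small balls. For $k=A\bar p$ and $p=A'\bar p$, put
$$K(k,p)=\frac{\|v_0^*S(A)^*S(A')v_0\|}{\sqrt{k^0p^0}} .$$
This is symmetric and independent of the choice of $A$ and $A'$. By (3.5), $K\le1$.

**Lemma 6.** *For every $\Lambda\ge1$, $K(k,p)\to0$ as $k\cdot p\to\infty$, uniformly in the region $\Lambda^{-1}\le k^0/p^0\le\Lambda$.*

*Proof.* By the Cartan decomposition we may choose $A'=Aa_t$ with $t\ge0$. Then $k\cdot p=\cosh2t$. For unit vectors $\xi,\xi'$ put
$$F(Y)=b_Y(v_0\xi,S(a_t)v_0\xi').$$
We must estimate $F(X)$ for $X=A^*A$. By (3.5),
$$b_Y(v\xi,v\xi)=\tfrac12(Y_{11}+Y_{22}),\qquad b_Y(S(a_t)v\xi',S(a_t)v\xi')=\tfrac12(e^{2t}Y_{11}+e^{-2t}Y_{22}).\tag{6.1}$$

The form $b_Y$ splits along the decomposition of Lemma 5, and each part is increasing in $Y$. So its increments on the $\mathcal K_0$-components are bounded by the increments of (6.1). By (4.1), raising $Y_{11}$ by $s$ changes $F$ by at most $se^t/2$. Raising $Y_{22}$ by $s$ changes it by at most $se^{-t}/2$. Consequently, whenever $X_{12}=Y_{12}$,
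$$|F(X)-F(Y)|\le\tfrac12e^t|X_{11}-Y_{11}|+\tfrac12e^{-t}|X_{22}-Y_{22}|.\tag{6.2}$$

At $Y=X$ the two expressions in (6.1) equal $k^0$ and $p^0$. Hence
$$X_{11}\le2e^{-2t}p^0,\qquad X_{22}\le2k^0,\qquad|X_{12}|\le c:=2e^{-t}\sqrt{k^0p^0}.$$
Fix $\delta>0$ and put $\zeta=X_{12}/c$, so that $|\zeta|\le1$. The matrix
$$Y_\zeta=\begin{pmatrix}\delta&\zeta\\\bar\zeta&2/\delta\end{pmatrix}$$
is positive definite. Applying (6.2) with $Y=cY_\zeta$ gives
$$\frac{|F(X)|}{\sqrt{k^0p^0}}\le2\,|b_{Y_\zeta}(v_0\xi,C_tv_0\xi')|+e^{-t}\frac{k^0+p^0}{\sqrt{k^0p^0}}+\delta+\frac{2e^{-2t}}\delta .$$

The first term tends to $0$ by Lemma 5. The convergence is uniform in $(\zeta,\xi,\xi')$, because these range over a compact set and the term is equicontinuous in them for $t\ge0$. The second term is at most $2\sqrt\Lambda\,e^{-t}$. Since $\delta$ is arbitrary, the lemma follows. ∎

**Lemma 7.** *$\|T_0(B_r)\|\to0$ as $r\to0$.*

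*Proof.* Fix $\theta>0$, and let $\Pi$ be the spectral projection of $|\mathbf P|\le\theta/r$. By (3.4), (3.5) and the Cauchy–Schwarz inequality,
$$\|(V_0\Pi\psi)(\mathbf x)\|^2\le(2\pi)^{-3}\operatorname{vol}(B_{\theta/r})\|\psi\|^2 .$$
Hence $\|1_{B_r}V_0\Pi\|\le\theta^{3/2}$.

For the high momenta, choose a Schwartz function $f\ge1_{B_1}$ whose Fourier transform is supported in the unit ball. Bound $1_{B_r}$ by $f(\mathbf x/r)$ and pass to momentum space. Schur's test gives
$$\|1_{B_r}V_0(1-\Pi)\|^2\le C\,r^3\sup_{|\mathbf k|\ge\theta/r}\ \int_{|\mathbf p|\ge\theta/r,\ |\mathbf p-\mathbf k|\le1/r}K(k,p)\,d^3p ,$$
where $C$ depends only on $f$.

On the domain of integration, $k^0/p^0$ and $p^0/k^0$ are at most $1+1/\theta$. Let $\mathbf p_\perp$ be the component of $\mathbf p$ orthogonal to $\mathbf k$. Evaluating $k\cdot p$ in the rest frame of $k$ shows that $k\cdot p\ge|\mathbf p_\perp|$.

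The part of the domain where $|\mathbf p_\perp|\le r^{-1/2}$ has volume at most $2\pi r^{-2}$, so it contributes $O(r)$. On the rest, $K\to0$ uniformly by Lemma 6. Thus $\|1_{B_r}V_0(1-\Pi)\|\to0$.

We conclude that $\limsup_{r\to0}\|T_0(B_r)\|\le\theta^3$ for every $\theta>0$. ∎

**Proof of Theorem B(2).** Under $SU(2)$, the spaces $\mathcal K_\pm$ contain only spin $\frac12$. For $j\ne\frac12$, Schur's lemma gives $v_\pm=0$. So $T=T_0$, and Lemma 7 applies. ∎

For spin $\frac12$ we need one more consequence of (CC).

**Lemma 8.** *For $t>0$ and $\xi\in\mathcal N$, the quotient*
$$\frac{\langle S(a_s)v\xi,\,S(a_{s+t})v\xi\rangle}{\cosh(2s+t)}$$
*is independent of $s$.*

*Proof.* Let $H=\{\mathbf x\in\mathbb R^3:x^3>0\}$. Formula (3.3) holds for either sign of the rapidity. It shows that the region of influence in $a_s\mathbb R^3$ of a compact subset of $H$ lies in $a_sH$. So $T(H)\le U(a_s)T(H)U(a_s)^{-1}$ for every real $s$. Using $s$ and $-s$, we see that $T(H)$ commutes with $U(a_s)$.

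For $y\in\mathbb R^2$, let $g_y$ be the pure boost taking $\bar p$ to $(\sqrt{1+|y|^2},y,0)$. Parametrize the mass shell by $p=a_sg_y\bar p$ and use the section $Q_p=a_sg_y$. Then $d\omega$ is a constant multiple of $d^2y\,ds$, and the boosts along the third axis act by translation in $s$. Also $p^3=\sqrt{1+|y|^2}\sinh2s$.

Let $\varphi,\psi$ be continuous and compactly supported, with disjoint supports in the variable $s$. In (3.4) use Plancherel's theorem in $(x^1,x^2)$. Integrate over $x^3>0$ with a factor $e^{-\epsilon x^3}$ and let $\epsilon\to0$. This gives
$$\langle\varphi,T(H)\psi\rangle=c\int\frac{\langle S(a_sg_y)v\varphi(y,s),\,S(a_{s'}g_y)v\psi(y,s')\rangle}{\sqrt{1+|y|^2}\,(\sinh2s'-\sinh2s)}\,ds\,ds'\,d^2y ,$$
with a constant $c\ne0$.

The kernel is continuous for $s\ne s'$. Since $T(H)$ commutes with translations in $s$, the kernel is invariant there under simultaneous translation of $s$ and $s'$. Now put $y=0$ and $s'=s+t$, and use $\sinh(2s+2t)-\sinh2s=2\cosh(2s+t)\sinh t$. ∎

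**Proof of Theorem B(3).** Take $\pi$ to be the defining representation of $SU(2)$. By Schur's lemma, $v_\pm\xi=\xi\otimes c_\pm$ for vectors $c_\pm\in\mathcal M_\pm$. By (3.5),
$$\|c_+\|^2e^{2t}+\|c_-\|^2e^{-2t}\le\|S(a_t)ve_1\|^2=\cosh2t\qquad(t\in\mathbb R).$$
So $\|c_\pm\|^2\le\frac12$.

The positive-energy Dirac spinors are $(Q_p\xi,Q_p^{*-1}\xi)/\sqrt2$. Thus the Dirac localization $T_D$ is the case $v_0=0$, $\|c_\pm\|^2=\frac12$. In general,
$$T(B_r)\le2\max_\pm\|c_\pm\|^2\,T_D(B_r)+T_0(B_r).$$
If $T$ is separated, Lemma 7 forces $\max_\pm\|c_\pm\|^2=\frac12$.

If $\|c_-\|^2=\frac12$, put $\xi=e_1$ and $y=v_-\xi$. Otherwise put $\xi=e_2$ and $y=v_+\xi$. In either case $S(a_t)y=e^{-t}y$ and $\|y\|^2=\frac12$.

The vector $w=v\xi-y$ lies in the other two summands of $\mathcal K$. By (3.5), $\|C_tw\|^2=\frac12$ for all $t$. In particular $C_s^*C_sw=w$ for $s\ge0$. So for $s\ge0$ and $t>0$,
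$$\langle S(a_s)v\xi,S(a_{s+t})v\xi\rangle=e^{2s+t}\langle w,C_tw\rangle+\tfrac12e^{-2s-t}.$$
By Lemma 8 this is a multiple of $\cosh(2s+t)$ as a function of $s$. Hence $\langle w,C_tw\rangle=\frac12$, and so $C_tw=w$.

The $\mathcal K_0$-component $v_0\xi$ of $w$ is therefore fixed by $C_t$. It vanishes by Lemma 5. Since $\pi$ is irreducible, $v_0=0$. Then $\|c_+\|^2+\|c_-\|^2=1$, so both terms equal $\frac12$. Thus $T=T_D$. ∎

## 7. Proof of Theorem C

Here $\mathcal H=L^2(\mathbb R^3,\mathbb C^d)$ and $T(\Delta)=1_\Delta$ for $\Delta\subset\mathbb R^3$. In Section 3 we may take $V=1$ and $\mathcal K=\mathbb C^d$. The energy commutes with spatial translations. So in momentum space it is multiplication by a measurable Hermitian matrix $h(\mathbf p)$.

*Step 1: $h$ is locally essentially bounded.* Given a compact set $\Omega$ of momenta, choose $\varphi\in C_c(\mathbb R^3)$ whose Fourier transform has no zero in $\Omega$. Let $\xi\in\mathbb C^d$. By (CC), the functions $e^{-itP^0}(\varphi\xi)$ with $|t|\le1$ are supported in a fixed ball.

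As $t\to0$, these functions converge to $\varphi\xi$ in $L^2$, hence in $L^1$. Their Fourier transforms therefore converge uniformly. So $e^{-ith}\to1$ in $L^\infty(\Omega)$. A norm-continuous unitary group has a bounded generator, which proves the claim.

*Step 2: the boost generators of $S$ are Hermitian.* Apply Proposition 2 and Lemma 5. In a finite-dimensional representation, $S(a_t)$ is diagonalizable with eigenvalues $e^{\ell t}$, where the $\ell$ are integers symmetric about $0$. On $\mathcal K_0$ we have $C_t\to0$, so all $\ell$ vanish and $S$ is trivial there. Hence the matrices
$$\alpha_i=\frac d{dt}S(e^{t\sigma_i})\Big|_{t=0}$$
equal $\pm\sigma_i\otimes1$ on $\mathcal K_\pm$ and $0$ on $\mathcal K_0$.

*Step 3: the Clifford relations.* For $f\in C_c(\mathbb R^4)$ define the matrix
$$\mu(f)=(2\pi)^{-3}\int f(h(\mathbf p),\mathbf p)\,d^3p .$$
The bounded operator $Ef(P):\mathcal H\to\mathbb C^d$ satisfies
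$$Ef(P)\,(Ef(P))^*=\mu(|f|^2),\qquad S(A)Ef(P)=Ef(A^{-1}P)\,U(A).$$
It follows that $S(A)\mu(f)S(A)^*=\mu(f\circ A^{-1})$. Differentiate along the boost $A=e^{t\sigma_i}$, whose rapidity is $2t$. For smooth $f$ we obtain
$$\tfrac12\{\alpha_i,\mu(f)\}=-\mu\Big(p^i\frac{\partial f}{\partial p^0}+p^0\frac{\partial f}{\partial p^i}\Big),$$
where braces denote the anticommutator.

By Step 1 we may insert $f=\varphi(\mathbf p)$ and $f=p^0\varphi(\mathbf p)$ with $\varphi\in C_c^\infty(\mathbb R^3)$, because a distant cutoff in $p^0$ has no effect. This gives, as distributions,
$$\partial_ih=\alpha_i,\qquad\tfrac12\{\alpha_i,h\}=-p^i+\partial_i(h^2).$$
The first equation says that $h(\mathbf p)=\boldsymbol\alpha\cdot\mathbf p+Z$ with a constant Hermitian matrix $Z$. The second then becomes $\{\alpha_i,h\}=2p^i$. Therefore
$$\{\alpha_i,\alpha_k\}=2\delta_{ik},\qquad\{\alpha_i,Z\}=0 .$$

*Step 4: decomposition.* Since $\alpha_i^2=1$, we have $\mathcal K_0=0$. So $\mathbb C^d=\mathbb C^2\otimes(\mathcal M_+\oplus\mathcal M_-)$ and $\alpha_i=\sigma_i\otimes\operatorname{diag}(1,-1)$. The matrix $Z$ commutes with every $\alpha_i\alpha_k$ and anticommutes with $\alpha_1\alpha_2\alpha_3$. Hence
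$$Z=1\otimes\begin{pmatrix}0&z\\z^*&0\end{pmatrix}$$
for some linear map $z:\mathcal M_-\to\mathcal M_+$.

A singular value decomposition of $z$ splits the pair $(h,S)$ into orthogonal blocks. Each nonzero singular value gives a Dirac block of that mass. The kernels of $z$ and $z^*$ give Weyl blocks.

Finally, for $\psi\in D$, the solution with initial value $\psi$ is $\Psi(x)=EU(-x)\psi$. The solution with initial value $U(A)\psi$ is
$$EU(-x)U(A)\psi=S(A)\Psi(A^{-1}x).$$
So $U$ is the direct sum of the corresponding Dirac and Weyl representations. By covariance, $T$ is the direct sum of their localizations. ∎
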